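\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainresult}{Main result}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ct}{\mathrm{C}}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kom}{\mathfrak{K}}
\newcommand{\KG}{\mathcal{K}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\Tb}{\mathfrak{T}}
\newcommand{\Ra}{\mathfrak{R}}
\newcommand{\grS}{\mathcal{S}}
\newcommand{\Hi}{\mathcal{H}}
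\newcommand{\sF}{\mathsf{F}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gt}{\mathbin{\widehat{\otimes}}}
\newcommand{\Mor}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\dlim}[1]{\varprojlim\nolimits^{#1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\holim}{holim}

\title{Continuity and universality of equivariant $\EE$-theory\\
for non-separable \Cs-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wulff defined $\EE$-theory for non-separable \Cs-algebras with an action of a discrete group by letting asymptotic morphisms be parametrized by infinite simplices. We construct such a theory for every locally compact group and prove that it turns arbitrary inductive limits in the first variable into homotopy limits.

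This leads to answers to the three numbered questions in Wulff's paper. In particular, the comparison with the inverse limit over separable subalgebras is not a Milnor sequence: a non-zero $\dlim{2}$-term occurs at density $\aleph_1$. Moreover, Higson's universal characterization fails for non-separable \Cs-algebras, even if stability is required for Hilbert spaces of all dimensions. It becomes true after adding one axiom on directed unions of ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

For separable \Cs-algebras, $\EE$-theory has two descriptions. Higson \cite{Hig90} introduced it as the universal homotopy invariant, stable and half-exact functor, and Connes and Higson \cite{CH} showed that its elements are represented by asymptotic morphisms. The equivariant theory for second countable locally compact groups is developed in \cite{GHT}.

The two descriptions have been extended to non-separable \Cs-algebras independently of each other. On the axiomatic side there are the stable $\infty$-categories of Bunke \cite{Bun}, of Bunke and D\"unzinger \cite{BD24,BD26} for countable discrete groups, and of Datta \cite{Dat} for second countable groups and graded Real algebras. In all of them, compatibility with the system of separable subalgebras is part of the definition. On the side of cycles, Wulff \cite{Wul} replaced the half-line by the full simplex $|\Delta^\fm|$ on a directed set $\fm$. His \emph{simpltotic morphisms} yield a theory with all products and long exact sequences for arbitrary discrete groups.

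Wulff left three questions open. Does his theory satisfy Higson's characterization? Is it related by a $\dlim{1}$-sequence to the inverse limit of the $\EE$-groups of separable subalgebras, as Willett asked? Can it be extended to non-discrete groups? \emph{We extend the theory to all locally compact groups and answer the first two questions.}

\subsection{The difficulty with inductive limits and the idea for overcoming it}

All three questions become accessible once we know how the theory behaves under uncountable inductive limits. The mapping telescope, which handles sequences, is of no help here. We compute the morphism sets from generators and relations instead.

Choose generators $(a_t)_{t\in T}$ of $A$. Each norm inequality $s$ that they satisfy strictly cuts out a subset $U_s\subset B^T$. A simpltotic morphism from $A$ to $B$ is a continuous family of points of $B^T$ that eventually enters every $U_s$. We show that its class is a path component of the homotopy limit of the finite intersections of the $U_s$. Every inequality that holds strictly in an inductive limit already holds at some stage, and continuity follows.

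For this argument it is convenient to admit as parameter space every CW complex with a filter generated by contractible subcomplexes. The composition of two morphisms then lives on the product of their parameter spaces, and no reparametrization is needed. Non-discrete groups are handled by using only those elements of the asymptotic algebra that lift to $G$-continuous functions. A convolution argument replaces the Baire category argument whose failure is pointed out in \cite{Wul}.

The guiding picture is strong shape theory \cite{Mar}. Dadarlat \cite{DadShape} identified the asymptotic category of separable \Cs-algebras with a strong shape category, and \cite{BD24} refines this $\infty$-categorically. Milnor sequences built from finite approximations of a separable algebra are due to Willett and Yu \cite{WY} and to Carri\'on \cite{Car}.

\subsection{Main results and remaining questions}

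\begin{mainresult}
Let $G$ be any locally compact Hausdorff group.
\begin{enumerate}
\item There is an additive category $\EE_G$ of all $\Z_2$-graded $G$-\Cs-algebras, defined by cycles. It has exterior products, restriction and descent functors, Bott periodicity, stability under all $G$-Hilbert spaces, and six-term exact sequences in both variables. It is Wulff's category if $G$ is discrete, and $\EE_G(A,B)$ is the usual group if $G$ is second countable and $A$ is separable (Section~\ref{sec:E}).
\item For every inductive system over a directed set, the groups $\EE_G(\varinjlim A_i,\Sigma^qB)$ are the homotopy groups of a homotopy limit of spaces with homotopy groups $\EE_G(A_i,\Sigma^qB)$ (Theorem~\ref{thm:Econt}).
\item Let $G$ be second countable and let $A'$ run through the separable subalgebras of $A$. The kernel of $\EE_G(A,B)\to\varprojlim\EE_G(A',B)$ embeds into $\dlim{1}\EE_G(A',\Sigma B)$. If $A$ has density at most $\aleph_1$, there is an exact sequence
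\begin{multline}\label{eq:four}
0\to\dlim{1}\EE_G(A',\Sigma B)\to\EE_G(A,B)\\
\to\varprojlim\EE_G(A',B)\to\dlim{2}\EE_G(A',\Sigma B)\to0\,.
\end{multline}
Each of its outer terms can be non-zero, already for $G=1$ (Section~\ref{sec:sep}).
\item On trivially graded algebras, $\EE_G$ is universal among the homotopy invariant, stable, half-exact functors that satisfy an additional condition on directed unions of ideals (Theorem~\ref{thm:univ}). This condition cannot be omitted for any $G$ (Theorem~\ref{thm:counter}).
\end{enumerate}
\end{mainresult}

The first part needs no countability assumption on $G$. Without $\sigma$-compactness a $G$-\Cs-algebra need not have any non-zero separable invariant subalgebra, so that an extension from the separable case as in \cite{BD24,Dat} is not available. The counterexample in the fourth part is a homotopy invariant, stable, half-exact functor that does not vanish on an inductive limit of copies of $\Ct_0((0,1])$. All examples are constructed in ZFC.

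We also show that the limit over Hilbert spaces in Wulff's definition is superfluous, and that for $G=1$ his category is the homotopy category of the one of Bunke and D\"unzinger (Corollary~\ref{cor:BD}). We do not carry out the latter comparison for other groups. Two further points remain open.

\begin{question}
The inductive limit in our counterexample has density $\beth_\omega$. What is the smallest possible density?
\end{question}

\begin{question}
If the density of $A$ exceeds $\aleph_1$, can the kernel in the third part be a proper subgroup of $\dlim{1}\EE_G(A',\Sigma B)$?
\end{question}

\section{Notation and quoted facts}\label{sec:notation}

Fix a locally compact Hausdorff group $G$ and put $\Gamma\coloneqq G\times\Z_2$. An \emph{algebra} is a graded $G$-\Cs-algebra, that is, a \Cs-algebra with a continuous $\Gamma$-action. Homomorphisms are equivariant $*$-homomorphisms, and subalgebras and ideals are invariant. Tensor products and crossed products are maximal. We write $\Sigma B\coloneqq\Ct_0((0,1);B)$ and $CB\coloneqq\Ct_0([0,1);B)$. The mapping cone of $\theta\colon B\to A$ is $\Cone(\theta)\coloneqq\{(b,f)\in B\oplus CA\mid\theta(b)=f(0)\}$.

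The directed set of finite subsets of a set $S$ is denoted by $\Fin S$. Products of CW complexes and mapping spaces are formed in compactly generated spaces. We use the following known facts.

\paragraph{(A) Hilbert spaces.} For a graded $G$-Hilbert space $\Hi$, the space $\Hi\otimes L^2G$ depends up to isomorphism only on the dimensions of the even and odd parts of $\Hi$ (Fell absorption). Any two even equivariant isometries $\Hi\to\Hi'\otimes\ell^2$ are joined by a strongly continuous path of such isometries. Compare \cite[Section 8.1]{Wul}.

\paragraph{(B) Stable functors.} A functor that inverts the corner embeddings $D\to M_2(D)$ maps conjugation by an invariant multiplier isometry to the identity \cite[Proposition 3.16]{CMR}. A split exact, $\Kom(\ell^2)$-stable functor from \Cs-algebras to abelian groups is homotopy invariant \cite[Theorem 3.2.2]{Hig88}. A homotopy invariant, $\Kom(\ell^2)$-stable, half-exact functor $h$ to abelian groups is split exact, and $h$ and $h\circ\Sigma$ fit into six-term exact sequences \cite{Cun}. The proof of the last statement uses only mapping cones and tensor products with fixed algebras, so it also applies to functors on $G$-\Cs-algebras.

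\paragraph{(C) Homotopy limits.} An inverse system $(M_i)$ of pointed spaces has a spectral sequence with $E_2^{p,q}=\dlim{p}\pi_qM_i$ and differentials $d_r$ of bidegree $(r,r-1)$. It abuts to $\pi_{q-p}\holim M_i$, which carries a decreasing filtration $\Fil^p$ that is natural in the system and in the index set \cite[IX.5.4, XI.7.1]{BK}. We use this only in total degrees $n\ge2$. There $\Fil^1\pi_n$ is the kernel of the map to $\varprojlim\pi_nM_i$, and $\Fil^1\pi_n/\Fil^2\pi_n$ embeds into $\dlim{1}\pi_{n+1}M_i$. If $E_2^{p,*}=0$ for all $p>N$, then the spectral sequence converges and $\Fil^{N+1}=0$.

\paragraph{(D) Derived limits.} Over directed sets, $\dlim{p}$ commutes with products and is unchanged by passing to a cofinal subset. It vanishes for $p\ge n+2$ if the cofinality is at most $\aleph_n$ \cite{Jen,Mar}. Call an inverse system \emph{elementary} if it is a product of systems each of which is constant on an upward closed set and zero elsewhere. Then $\dlim{p}$ vanishes on elementary systems for $p\ge1$.

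\section{Parameter spaces and their simpltotic algebras}

\begin{defn}
A \emph{parameter space} is a contractible CW complex $X$ with a filter that has a basis of contractible subcomplexes. Members of the filter are called \emph{large}. A continuous map between parameter spaces is \emph{proper} if preimages of large sets are large.
\end{defn}

Examples are the point, the interval $[0,1]$ with no large set but itself, the half-line, and Wulff's simplices $|\Delta^\fm|$, whose filter is generated by the simplices on the tails of $\fm$. A product of parameter spaces is a parameter space for the product filter.

\begin{defn}
Let $S$ be a set. An \emph{$S$-complex} is a CW complex $Z$ with subcomplexes $Z^s$, $s\in S$, such that each point lies in only finitely many $Z^s$, and $Z^F\coloneqq\bigcap_{s\in F}Z^s$ is contractible for all $F\in\Fin S$. Here $Z^\emptyset=Z$. A map $Z\to Z'$ of $S$-complexes is \emph{strict} if it sends each $Z^s$ into $Z'^s$.
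\end{defn}

An $S$-complex is a parameter space with filter basis $(Z^F)$, and strict maps are proper. The standard example is $Z_S\coloneqq|\Delta^{\Fin S}|$, where $Z_S^s$ is spanned by the vertices containing $s$.

\begin{lem}\label{lem:carrier}
Let $Z$ be an $S$-complex and $(Y_F)_{F\in\Fin S}$ a decreasing family of contractible subspaces of a space $Y$. There is a map $r\colon Z\to Y$ with $r(Z^F)\subset Y_F$ for all $F$, and it is unique up to a homotopy through such maps. In particular, there is a strict map between any two $S$-complexes, and every strict map is a strict homotopy equivalence.
\end{lem}

\begin{proof}
This is the usual carrier lemma. For a cell $e$ put $F(e)\coloneqq\{s\mid e\subset Z^s\}$. The boundary of $e$ lies in $Z^{F(e)}$. By induction over the skeleta it is mapped into the contractible space $Y_{F(e)}$, so the map extends over $e$ within $Y_{F(e)}$. Homotopies are constructed in the same way on $Z\times[0,1]$.
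\end{proof}

We say that $r$ is \emph{carried} by $(Y_F)$. Given large subsets $W_F$ of a parameter space $X$, induction on $|F|$ yields a decreasing family of large contractible subcomplexes $X_F\subset W_F$. We call it a \emph{carrier} inside $(W_F)$.

\begin{lem}\label{lem:directed}
Every parameter space receives a proper map from some $Z_S$. For proper maps $r_0,r_1\colon X'\to X$ there is a proper map $q\colon Z_S\to X'$ such that $r_0q$ and $r_1q$ are properly homotopic. If $X'=|\Delta^\fm|$, then $q$ can be chosen to be induced by a monotone cofinal map $\Fin S\to\fm$.
\end{lem}

\begin{proof}
Let $S$ be the disjoint union of the filters of $X$ and $X'$. Choose a carrier $(X_F)$ such that $X_F$ lies in each large subset of $X$ that belongs to $F$. Choose $(X'_F)$ likewise, and so that $r_k(X'_F)\subset X_F$ for $k=0,1$. Maps and homotopies carried by these families are proper, so Lemma~\ref{lem:carrier} gives the first two claims. For the last one, take $X'_F$ to be the simplex on the tail of an element $\alpha(F)\in\fm$ depending monotonically on $F$, and put $q\coloneqq|\alpha|$.
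\end{proof}

For a continuous function $f\colon X\to B$ let $\|f\|_X\coloneqq\limsup_x\|f(x)\|$, the upper limit being taken along the filter. Using finite $\varepsilon$-nets one sees that
\begin{equation}\label{eq:compact}
\limsup_x\max_{f\in K}\|f(x)\|=\max_{f\in K}\|f\|_X\qquad\text{for norm compact }K\subset\Ct_b(X;B)\,.
\end{equation}

\begin{defn}
Let $\Tb_XB\subset\Ct_b(X;B)$ be the algebra of those $f$ for which $g\mapsto gf$ is norm continuous on $\Gamma$. Put
\[\Tb^0_XB\coloneqq\{f\in\Tb_XB\mid\|f\|_X=0\}\,,\qquad\Si_XB\coloneqq\Tb_XB/\Tb_X^0B\,.\]
A continuous function $f\colon X\to B$ \emph{represents} $\xi\in\Si_XB$ if $\|f-f'\|_X=0$ for a lift $f'\in\Tb_XB$ of $\xi$.
\end{defn}

In this case $\|\xi\|=\|f\|_X$. A proper map $r\colon X'\to X$ induces $r^*\colon\Si_XB\to\Si_{X'}B$, and $\Si_X\Ct([0,1];B)=\Si_{X\times[0,1]}B$. For discrete $G$ and $X=|\Delta^\fm|$ we recover Wulff's simpltotic algebra. For second countable $G$ and the half-line we recover the asymptotic algebra $\mathfrak AB$, see \cite[Lemma 1.8]{GHT}.

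\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $f,f'$ represent $\xi,\xi'$ and $L\subset\Gamma$ is compact, then
\[\limsup_x\max_{g\in L}\|gf(x)-f'(x)\|=\max_{g\in L}\|g\xi-\xi'\|\,.\]
\item Let $f\colon X\to B$ be continuous with $\|f\|_X<\infty$. Suppose that for every $\varepsilon>0$ there is a neighbourhood $V$ of $1\in\Gamma$ with $\limsup_x\sup_{g\in V}\|gf(x)-f(x)\|\le\varepsilon$. Then $f$ represents an element of $\Si_XB$.
\item If $B_1\to B\leftarrow B_2$ are homomorphisms and the second has a bounded equivariant linear section, then $\Si_X(B_1\oplus_BB_2)=\Si_XB_1\oplus_{\Si_XB}\Si_XB_2$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first part we may assume $f,f'\in\Tb_XB$ and apply \eqref{eq:compact}.

In the second part we may assume that $f$ is bounded, after composing it with the radial retraction of $B$ onto a large ball. Let $h\in\Ct_c(\Gamma)$ be a probability density supported in $V$. The function $f_h(x)\coloneqq\int h(g)\,gf(x)\,dg$ lies in $\Tb_XB$ and satisfies $\|f-f_h\|_X\le\varepsilon$. Since $\Si_XB$ is complete, the claim follows.

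In the third part, the canonical map is isometric. It is surjective because two lifts whose images in $\Tb_XB$ differ by an element of $\Tb^0_XB$ can be made to match by means of the section.
\end{proof}

\section{The morphism sets as homotopy limits}

\begin{defn}
A \emph{cycle} from $A$ to $B$ is a homomorphism $\varphi\colon A\to\Si_XB$, where $X$ is any parameter space. A \emph{homotopy} is a cycle $A\to\Si_X\Ct([0,1];B)$. Two cycles are \emph{equivalent} if they become homotopic after pulling them back to a common parameter space along proper maps. We denote the collection of equivalence classes by $\Mor AB$.
\end{defn}

The relation is transitive: one passes to the product of two parameter spaces, makes two proper maps homotopic by Lemma~\ref{lem:directed}, and concatenates homotopies by Lemma~\ref{lem:basic}(3). A homotopy is a cycle on $X\times[0,1]$ whose ends are pullbacks of it. Hence the equivalence relation is generated by $\varphi\sim r^*\varphi$ alone. We will see shortly that $\Mor AB$ is a set.

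\begin{prop}\label{prop:Wulffsets}
For discrete $G$, the set $\varinjlim_\fm\Mor AB_\fm$ of \cite[Section 4]{Wul} maps bijectively to $\Mor AB$.
\end{prop}

\begin{proof}
Here $\Mor AB_\fm$ is the set of homotopy classes of cycles on $|\Delta^\fm|$, and the connecting maps come from cofinal maps. Surjectivity is the first claim of Lemma~\ref{lem:directed}. If $\varphi_0,\varphi_1$ are equivalent cycles on $|\Delta^\fm|$, then $r_0^*\varphi_0$ and $r_1^*\varphi_1$ are homotopic for some proper maps $r_0,r_1\colon|\Delta^\fn|\to|\Delta^\fm|$. After replacing $\fn$ by $\fn\times\fm$ there is a cofinal map $\beta\colon\fn\to\fm$. By the last claim of Lemma~\ref{lem:directed}, the maps $r_0$, $r_1$ and $|\beta|$ become properly homotopic after a further cofinal map. This proves injectivity.
\end{proof}

\subsection{Generators and relations}

Let $T$ be a set of letters. A \emph{condition} is a tuple $s=(P,Q,L,c)$. Here $P,Q$ are non-commutative $*$-polynomials without constant term in the variables $gt$, $(g,t)\in\Gamma\times T$, the set $L\subset\Gamma$ is compact and non-empty, and $c>0$. For an algebra $B$ put
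\[U_s\coloneqq\Big\{y\in B^T\;\Big|\;\max_{g\in L}\|gP(y)-Q(y)\|\le c\Big\}\,,\qquad U_F\coloneqq\bigcap_{s\in F}U_s\,,\]
where $B^T$ has the product topology. For $a\in A^T$ let $S(a)$ be the set of conditions that $a$ satisfies with strict inequality.

If $G$ is second countable, fix a countable dense subgroup $\Gamma_0\subset\Gamma$ and a countable base of compact neighbourhoods of $1$. A condition is \emph{rational} if $P,Q$ have coefficients in $\Q+i\Q$ and variables in $\Gamma_0\times T$, the set $L$ is $\{1\}$ or belongs to the base, and $c\in\Q$.

For the rest of this section, $a\in A^T$ is a family whose $\Gamma$-orbits generate $A$. The set $S$ is either $S(a)$ or, if $G$ is second countable, the set of rational conditions in $S(a)$. A continuous map $y\colon X\to B^T$ \emph{represents} a cycle $\varphi$ if $y_t$ represents $\varphi(a_t)$ for all $t$. Every cycle has a representative and is determined by it.

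\begin{lem}\label{lem:present}
A continuous map $y\colon X\to B^T$ represents a cycle if and only if $y^{-1}(U_s)$ is large for all $s\in S$.
\end{lem}

\begin{proof}
Necessity follows from Lemma~\ref{lem:basic}(1), because homomorphisms are contractive. Conversely, the conditions $(t,0,\{1\},c)$ and $(t,t,V,\varepsilon)$ and Lemma~\ref{lem:basic}(2) show that $y_t$ represents some $\xi_t\in\Si_XB$. The conditions $(P,0,\{1\},c)$ give $\|P(\xi)\|\le\|P(a)\|$. In the rational case this extends to all $P$, as $\Gamma$ acts continuously on $\Si_XB$. Hence $a_t\mapsto\xi_t$ extends to a homomorphism.
\end{proof}

For any set $R$ of conditions and any $R$-complex $Z$, call a map $y\colon Z\to B^T$ \emph{strict} if $y(Z^s)\subset U_s$ for all $s\in R$. Let $M_R(B)$ be the space of strict maps $Z_R\to B^T$, with base point $0$.

\begin{prop}\label{prop:pi0}
For every $S$-complex $Z$, the strict homotopy classes of strict maps $Z\to B^T$ correspond bijectively to $\Mor AB$. In particular $\pi_qM_S(B)=\Mor A{\Sigma^qB}$ for all $q\ge0$, naturally in $B$.
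\end{prop}

\begin{proof}
By Lemma~\ref{lem:present}, strict maps represent cycles and strict homotopies represent homotopies. We first construct a left inverse of the resulting map.

Let $y\colon X\to B^T$ represent $\varphi$. Choose a carrier $(X_F)$ inside $(y^{-1}(U_F))$ and a map $r\colon Z\to X$ carried by it. Then $yr$ is strict. By Lemma~\ref{lem:carrier} its class does not depend on $r$. It does not depend on the carrier, because two carriers contain a common third one. If $y'$ also represents $\varphi$, then $(1-\tau)y+\tau y'$ represents the pullback of $\varphi$ to $X\times[0,1]$. A carrier for which this map sends $X_F\times[0,1]$ into $U_F$ shows that the class does not depend on $y$. If $q\colon X'\to X$ is proper, a carrier inside $(q^{-1}(X_F))$ shows that $q^*\varphi$ gives the same class. So we have a map on $\Mor AB$. It is a left inverse, since for strict $y$ on $X=Z$ we may take $X_F=Z^F$ and $r=\id$.

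It remains to see that $\varphi$ is equivalent to a cycle with a strict representative on $Z$. Let $S'$ be the disjoint union of $S$ and the filter of $X$. Choose a carrier indexed by $\Fin S'$ such that $X_F$ lies in $y^{-1}(U_{F\cap S})$ and in each large set belonging to $F$. A map $r\colon Z_{S'}\to X$ carried by it is proper. Keeping only the subcomplexes indexed by $S$ turns $Z_{S'}$ into an $S$-complex $Z'$ on which $yr$ is strict, and the identity $Z_{S'}\to Z'$ is proper. Thus $\varphi$ is equivalent to the cycle represented by $yr$ on $Z'$. Now pull back along a strict map $Z\to Z'$.

The last assertion follows from $M_S(\Sigma^qB)=\Omega^qM_S(B)$.
\end{proof}

\begin{cor}\label{cor:sep}
If $G$ is second countable and $A$ is separable, then the set $\Mor AB_1$ of homotopy classes of asymptotic morphisms maps bijectively to $\Mor AB$. It is the direct limit of the sets $\Mor A{B'}$ over the separable subalgebras $B'\subset B$.
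\end{cor}

\begin{proof}
Take $T$ countable and $S=\{s_1,s_2,\dots\}$ rational. Then $Z=[0,\infty)$ with $Z^{s_n}=[n,\infty)$ is an $S$-complex. The bijection of Proposition~\ref{prop:pi0} factors through $\Mor AB_1$. The first factor is surjective, because a representative of an asymptotic morphism becomes strict after a reparametrization of the half-line. Hence the second factor is bijective. Strict maps and homotopies on $Z$ involve only a separable part of $B$.
\end{proof}

\subsection{Inductive limits}

\begin{thm}\label{thm:holim}
Let $S=\bigcup_{i\in I}S_i$ be an increasing union over a directed poset. Then restriction is a homotopy equivalence $M_S(B)\to\holim_iM_{S_i}(B)$.
\end{thm}

\begin{proof}
Let $|I|$ denote the realization of the nerve of $I$. By definition \cite[XI.3]{BK}, a point of the homotopy limit is a compatible family of maps $|I_{\ge i}|\to M_{S_i}(B)$. Equivalently, it is a map from
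\[Z\coloneqq\bigcup_{i\in I}|I_{\ge i}|\times Z_{S_i}\subset|I|\times Z_S\]
to $B^T$ which sends $Z^s\coloneqq Z\cap(|I|\times Z_S^s)$ into $U_s$ for each $s\in S$. The space $Z^F$ is the homotopy colimit of the contractible spaces $Z_{S_i}^F$ over the directed set $\{i\mid F\subset S_i\}$, and so it is contractible. Thus $Z$ is an $S$-complex. The restriction map is induced by the projection $Z\to Z_S$, which is a strict homotopy equivalence by Lemma~\ref{lem:carrier}.
\end{proof}

\begin{cor}\label{cor:cont}
Let $A=\varinjlim_{i\in I}A_i$, with arbitrary connecting homomorphisms. For every $B$ there is an inverse system of pointed spaces $M_i$ with
\[\pi_qM_i=\Mor{A_i}{\Sigma^qB}\,,\qquad\pi_q\holim_iM_i=\Mor A{\Sigma^qB}\qquad(q\ge0)\,,\]
such that the canonical maps between these sets are given by precomposition.
\end{cor}

\begin{proof}
Put $T_i\coloneqq\bigsqcup_{j\le i}A_j$ and $T\coloneqq\bigsqcup_jA_j$. Let $a^i\colon T_i\to A_i$ and $a\colon T\to A$ be the canonical maps. The sets $S_i\coloneqq S(a^i)$ increase with $i$. The continuous functions $g\mapsto\|gP(a^i)-Q(a^i)\|$ decrease pointwise to $g\mapsto\|gP(a)-Q(a)\|$. By compactness of $L$ it follows that $S(a)=\bigcup_iS_i$.

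Take $M_i\coloneqq M_{S_i}(B)$. The letters outside $T_i$ contribute only a contractible factor to this space. Now apply Proposition~\ref{prop:pi0} and Theorem~\ref{thm:holim}. Restriction from $Z_{S_j}$ to $Z_{S_i}$ computes precomposition with $A_i\to A_j$, because the inclusion is an admissible choice of $r$ in the proof of Proposition~\ref{prop:pi0}. The same holds for $A_i\to A$.
\end{proof}

\section{The composition product}

\begin{defn}
For parameter spaces $X,Y$ let $X\ltimes Y$ be the complex $X\times Y$ with the following filter. A set $W$ is large if there is a large $X'\subset X$ such that for every compact $K\subset X'$ there is a large $Y'\subset Y$ with $K\times Y'\subset W$.
\end{defn}

Products of proper maps are proper for these filters. Unwinding the definition also shows that the identity $X\ltimes(Y\ltimes Z)\to(X\ltimes Y)\ltimes Z$ is proper.

\begin{lem}
$X\ltimes Y$ is a parameter space.
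\end{lem}

\begin{proof}
Let $W$ be large and choose $X'$ as in the definition to be a contractible subcomplex. By induction on the dimension, choose for each open cell $e\subset X'$ a large contractible subcomplex $Y_e$ with $\bar e\times Y_e\subset W$, and with $Y_e\subset Y_{e'}$ for the finitely many cells $e'$ of the subcomplex generated by $e$. Then $W'\coloneqq\bigcup_ee\times Y_e$ is a large subcomplex contained in $W$.

Let $K\subset X'$ be a finite subcomplex and $Y_K$ a contractible subcomplex contained in all $Y_e$ with $e\subset K$. The part of $W'$ over $K$ arises from $K\times Y_K$ by attaching, for each $n$-cell $e\subset K$ in order of dimension, the space $D^n\times Y_e$ along its deformation retract $D^n\times Y_K\cup S^{n-1}\times Y_e$. So this part projects to $K$ by a homotopy equivalence. Hence $W'\to X'$ is a weak equivalence, and $W'$ is contractible.
\end{proof}

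Call a continuous map $f\colon X\to\Ct_b(Y;B)$ \emph{admissible} for $\xi\in\Si_X\Si_YB$ if each $f(x)$ represents an element $\bar f(x)\in\Si_YB$ and $\bar f$ represents $\xi$.

\begin{lem}\label{lem:mu}
There is a homomorphism $\mu\colon\Si_X\Si_YB\to\Si_{X\ltimes Y}B$ such that every $f$ admissible for $\xi$, viewed as a function on $X\times Y$, represents $\mu(\xi)$. It is natural in $B$, $X$ and $Y$, and the two resulting homomorphisms $\Si_X\Si_Y\Si_ZB\to\Si_{X\ltimes(Y\ltimes Z)}B$ agree.
\end{lem}

\begin{proof}
For every continuous $f\colon X\to\Ct_b(Y;B)$, equation \eqref{eq:compact} gives
\[\|f\|_{X\ltimes Y}\le\limsup_x\|f(x)\|_Y\,.\]
So the difference of two maps admissible for $\xi$ tends to zero on $X\ltimes Y$.

Lift $\xi$ to $\bar f\in\Tb_X\Si_YB$. By the Bartle--Graves theorem, lift $\bar f$ to a bounded continuous map $f\colon X\to\Tb_YB$. For compact $L\subset\Gamma$ and $K\subset X$, the set $\{gf(x)-f(x)\mid g\in L,\,x\in K\}$ is norm compact. Hence \eqref{eq:compact} gives
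\[\limsup_{(x,y)}\max_{g\in L}\|gf(x,y)-f(x,y)\|\le\max_{g\in L}\|g\bar f-\bar f\|\,.\]
By Lemma~\ref{lem:basic}(2), $f$ represents an element $\mu(\xi)$. Admissibility is preserved by the algebraic operations, the $\Gamma$-action, homomorphisms of coefficients and proper maps. Thus $\mu$ is a natural homomorphism.

Finally, the Bartle--Graves theorem shows that $\Ct_b(Y;\Tb_ZB)\to\Ct_b(Y;\Si_ZB)$ is surjective. It therefore lets us lift an element of $\Si_X\Si_Y\Si_ZB$ first to a continuous map $X\to\Tb_Y\Si_ZB$ and then to a continuous map $X\to\Ct_b(Y;\Tb_ZB)$. The latter is admissible at each step of both composites, so it represents both images.
\end{proof}

\begin{thm}\label{thm:cat}
The sets $\Mor AB$ are the morphism sets of a category, in which the composite of $\varphi\colon A\to\Si_XB$ and $\psi\colon B\to\Si_YD$ is $\mu\circ\Si_X(\psi)\circ\varphi$. For discrete $G$ this is Wulff's simpltotic category. For second countable $G$ it receives a functor from the asymptotic category of \cite{GHT}, which is bijective on morphisms with separable domain.
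\end{thm}

We keep the name \emph{simpltotic category} for all $G$.

\begin{proof}
Composition respects pullbacks and is associative by Lemma~\ref{lem:mu}. The identity homomorphisms, as cycles over a point, are units.

Wulff defines his product by pulling back along a map $\Theta\colon|\Delta^{\fm\sharp\fn}|\to|\Delta^\fm|\times|\Delta^\fn|$. The inclusion displayed in the proof of \cite[Lemma 5.5]{Wul} says that $\Theta$ is proper as a map to $|\Delta^\fm|\ltimes|\Delta^\fn|$. So his product is a pullback of ours, and Proposition~\ref{prop:Wulffsets} gives the second claim.

Iterating $\mu$ turns a homomorphism $A\to\mathfrak A^nB$ into a cycle. By Lemma~\ref{lem:mu} this respects homotopies, composition and the maps $\mathfrak A^n\to\mathfrak A^{n+1}$. For separable $A$ the morphism set of \cite[Chapter 2]{GHT} is $\Mor AB_1$, so Corollary~\ref{cor:sep} applies.
\end{proof}

\section{Tensor products and change of group}

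\begin{prop}\label{prop:functors}
The graded tensor product $\gt$ extends to a symmetric monoidal structure on the simpltotic category. The crossed product $\Cs(G,-)$ and restriction along a continuous homomorphism $G'\to G$ extend to functors between simpltotic categories.
\end{prop}

\begin{proof}
By the universal property of $\gt$, the formula $f\gt f'\mapsto\big((x,y)\mapsto f(x)\gt f'(y)\big)$ defines a homomorphism $\Si_XB\gt\Si_YD\to\Si_{X\times Y}(B\gt D)$. This gives a tensor product of cycles that is compatible with pullbacks, the associator and the flip. The permutation
\[(X\times Y)\ltimes(X'\times Y')\to(X\ltimes X')\times(Y\ltimes Y')\]
is proper, and tensor products of admissible maps are admissible. Checking on elementary tensors therefore shows that $\gt$ commutes with composition.

The canonical homomorphism $\Cs(G,\Tb_XB)\to\Ct_b(X;\Cs(G,B))$ sends $\Cs(G,\Tb_X^0B)$ to functions tending to zero. As $\Cs(G,-)$ is exact, it induces $\Cs(G,\Si_XB)\to\Si_X\Cs(G,B)$. If $h\in\Ct_c(G)$ and $f$ represents $\xi$, then the image of $h\otimes\xi$ is represented by $x\mapsto h\otimes f(x)$. This proves compatibility with pullbacks and with $\mu$.

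For restriction it suffices to note that $G$-continuous functions are $G'$-continuous.
\end{proof}

\section{Extensions}

The next statement is known for separable algebras without group action \cite{DadNote}. Suspended versions appear in \cite[Chapter 5]{GHT} and \cite[Section 7]{Wul}.

\begin{prop}\label{prop:excision}
For every extension $0\to J\to B\xrightarrow{\pi}A\to0$, the inclusion $\gamma\colon J\to\Cone(\pi)$ is invertible in the simpltotic category.
\end{prop}

\begin{proof}
We begin with the convexity argument for quasicentral approximate units, cf.\ \cite[Lemma 1.4]{Kas}. Let $(v_\lambda)$ be an approximate unit of $J$ and $L\subset\Gamma$ compact. The functions $g\mapsto gv_\lambda$ and $g\mapsto v_\lambda$ both form approximate units of $\Ct(L;J)$, so their difference tends to zero weakly. Likewise $[v_\lambda,b]\to0$ weakly for $b\in B$. By the Hahn--Banach theorem, convex combinations yield a net $(u_m)_{m\in\fm}$ of positive contractions in $J$ with $u_mj\to j$ for $j\in J$, with $[u_m,b]\to0$ for $b\in B$, and with $gu_m-u_m\to0$ uniformly on compact sets.

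Extend the net affinely to $X\coloneqq|\Delta^\fm|$ and put $h_x(s)\coloneqq s(1-u_x)$ for $s\in[0,1]$. By Lemma~\ref{lem:basic}, $h$ represents an invariant element of $\Si_X\Ct([0,1];B^+)$. This element commutes with $B$ and annihilates $J$. By Lemma~\ref{lem:basic}(3) we obtain a homotopy $CB\to\Si_X\Ct([0,1];\Cone(\pi))$, given at $(x,s)$ by
\[f\otimes b\mapsto\Big(f\big(s(1-u_x)\big)b\,,\ \ t\mapsto f\big(s+(1-s)t\big)\pi(b)\Big)\,.\]
It vanishes on $\Sigma J$ and so descends to $CB/\Sigma J=\Cone(\pi)$. At $s=0$ it is the identity. At $s=1$ it is $\gamma\circ\rho$, where $\rho\colon\Cone(\pi)\to\Si_XJ$ is induced by $f\otimes b\mapsto f(1-u)b$. Since $f(1-u)j=f(0)j$ in $\Si_XJ$, we also have $\rho\circ\gamma=\id$.
\end{proof}

\begin{lem}[{cf.\ \cite[Propositions 5.16, 5.18]{GHT}}]\label{lem:puppe}
Let $\theta\colon B\to A$ be a homomorphism.
\begin{enumerate}
\item The sequence $\Mor D{\Cone(\theta)}\to\Mor DB\to\Mor DA$ is exact.
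\item If $\varphi\in\Mor AD$ and $\varphi\theta=0$, then $\Sigma\varphi$ factors through $\Sigma A\to\Cone(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
For generators of $D$, the space $M_S(\Cone(\theta))$ is the homotopy fibre of $M_S(B)\to M_S(A)$. This gives the first part.

In the second part, we may assume after a pullback that $\varphi\theta$ has a null-homotopy $\Phi\colon B\to\Si_XCD$. By Lemma~\ref{lem:basic}(3), $(b,f)\mapsto(\Phi(b),(\id\otimes\varphi)(f))$ is a cycle from $\Cone(\theta)$ to $CD\oplus_DCD\cong\Sigma D$. Its restriction to $\Sigma A$ is homotopic to $\Sigma\varphi$.
\end{proof}

\section{$\EE$-theory}\label{sec:E}

\subsection{Definition and algebraic structure}

Let $\grS$ be $\Ct_0(\mathbb R)$, graded by parity. It is a cocommutative coalgebra with comultiplication $\Delta$ and counit $\eta(f)=f(0)$, see \cite[Section 1.3]{HG}. Let $\hat\Hi$ be the graded Hilbert space with even and odd part $\ell^2$, and put $\KG\coloneqq\Kom(\hat\Hi\otimes L^2G)$.

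\begin{defn}
We define $\EE_G(A,B)\coloneqq\Mor{\grS\gt A\gt\KG}{B\gt\KG}$. The composite of $x\in\EE_G(A,B)$ and $y\in\EE_G(B,D)$ is $y\circ(\id_\grS\gt x)\circ(\Delta\gt\id)$.
\end{defn}

By Proposition~\ref{prop:functors} and the coalgebra identities, this is a category $\EE_G$. The formula $\se(\varphi)\coloneqq\eta\gt\varphi\gt\id_\KG$ defines a functor from the simpltotic category to it. If $G$ is second countable and $A$ is separable, then by Corollary~\ref{cor:sep} we obtain the usual group, which is defined by the same formula with asymptotic morphisms.

We have $\Mor D{B_1\oplus B_2}=\Mor D{B_1}\times\Mor D{B_2}$ by Proposition~\ref{prop:pi0}, and the corner embedding $\KG\to M_2(\KG)$ is a homotopy equivalence by (A). Hence the orthogonal sum makes $\EE_G(A,B)$ a commutative monoid. Composition is biadditive, because $\psi\otimes\id_{M_2}$ restricts to $\psi\oplus\psi$ on the diagonal.

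The $\EE$-category of separable graded \Cs-algebras without group action is additive, and in it $\CC\cong\Sigma^2\CC$ \cite[Section 2]{HG}. By Theorem~\ref{thm:cat} and Proposition~\ref{prop:functors}, it acts on $\EE_G$ by the tensor product, compatibly with sums. Tensoring with $-1\in\EE(\CC,\CC)$ and with the Bott element proves the following.

\begin{thm}\label{thm:bott}
The category $\EE_G$ is additive, and $\Sigma^2$ is naturally isomorphic to its identity functor. In particular $\Sigma$ is an equivalence.\qed
\end{thm}

\subsection{Properties}

\begin{thm}\label{thm:exact}
Every extension of algebras gives rise to six-term exact sequences in both variables of $\EE_G$.
\end{thm}

\begin{proof}
Tensoring with $\grS$ or $\KG$ commutes with mapping cones. By Lemma~\ref{lem:puppe}(1), $\EE_G(D,-)$ is exact on $\Cone(\theta)\to B\to A$ for every $\theta$. By Lemma~\ref{lem:puppe}(2) and because $\Sigma$ is an equivalence, $\EE_G(-,D)$ is exact on $\Sigma B\to\Sigma A\to\Cone(\theta)$. Apply this to the successive maps of the Puppe sequence of $\theta$ and use Bott periodicity. Both functors then turn the Puppe sequence into a periodic exact sequence. For a quotient map, Proposition~\ref{prop:excision} replaces the mapping cone by the ideal.
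\end{proof}

\begin{thm}\label{thm:Econt}
Let $A=\varinjlim_{i\in I}A_i$. For every $B$ there is an inverse system of pointed spaces with $\pi_qM_i=\EE_G(A_i,\Sigma^qB)$ and $\pi_q\holim_iM_i=\EE_G(A,\Sigma^qB)$. The spectral sequence
\[\dlim{p}\EE_G(A_i,\Sigma^qB)\Longrightarrow\EE_G(A,\Sigma^{q-p}B)\]
converges whenever its columns vanish for large $p$, for instance if $I$ has cofinality less than $\aleph_\omega$. Moreover, for arbitrary index sets:
\begin{enumerate}
\item If all connecting maps are invertible in $\EE_G$, then so are the maps $A_i\to A$.
\item $\EE_G(\bigoplus_jD_j,B)=\prod_j\EE_G(D_j,B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:cont} to the system $\grS\gt A_i\gt\KG$. For $q\ge1$ the addition in $\pi_q$ is the orthogonal sum, by the Eckmann--Hilton argument. Bott periodicity allows us to work in total degrees at least $2$, where (C) and (D) apply. In the two special cases the inverse systems of groups are elementary, so the spectral sequence is concentrated in the column $p=0$. For the first one we conclude by the Yoneda lemma.
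\end{proof}

\begin{thm}\label{thm:stable}
For every even equivariant isometry $V\colon\Hi\to\Hi'$ of non-zero graded $G$-Hilbert spaces, $\id\gt\Ad_V\colon A\gt\Kom(\Hi)\to A\gt\Kom(\Hi')$ is invertible in $\EE_G$.
\end{thm}

\begin{proof}
For separable spaces with trivial grading and action, $\Ad_V\gt\id_\KG$ is a homotopy equivalence by (A). For an infinite cardinal $\kappa$, the algebra $\Kom(\ell^2\kappa)$ is the inductive limit of the compact operators on the separable subspaces containing a given vector. By Theorem~\ref{thm:Econt}(1), the corner embedding $D\to D\otimes\Kom(\ell^2\kappa)$ is invertible for every $D$. We may thus replace $V$ by $V\otimes1_{\ell^2\kappa}$. For large $\kappa$, its tensor product with $1_{\hat\Hi\otimes L^2G}$ is homotopic to a unitary by (A).
\end{proof}

The inclusions $\CC\to\CC\oplus\Hi\leftarrow\Hi$ now give natural isomorphisms $A\cong A\gt\Kom(\Hi)$ in $\EE_G$. Consequently every simpltotic morphism
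\begin{equation}\label{eq:flex}
\grS\gt A\gt\Kom(\Hi)\to B\gt\Kom(\Hi')
\end{equation}
determines an element of $\EE_G(A,B)$ after tensoring with $\KG$. For $\Hi=\Hi'=\hat\Hi\otimes L^2G$ this is the element which it is by definition, since the flip of $\KG\gt\KG$ is homotopic to the identity by (A).

\begin{cor}
There are a functorial exterior product
\[\EE_G(A,B)\otimes\EE_G(A',B')\to\EE_G(A\gt A',B\gt B')\,,\]
restriction functors $\EE_G\to\EE_{G'}$ for continuous homomorphisms $G'\to G$, and a descent functor $\Cs(G,-)\colon\EE_G\to\EE_1$.
\end{cor}

\begin{proof}
The morphism $(x\gt x')\circ(\Delta\gt\id)$ and the restriction of $x$ are of the form \eqref{eq:flex}. So is $\Cs(G,x)$, because $\Cs(G,-)$ commutes with tensoring by $\grS$ and, after untwisting the action, by $\Kom(\Hi)$. Functoriality follows from Proposition~\ref{prop:functors}.
\end{proof}

\begin{cor}
For discrete $G$, the category $\EE_G$ is the one of \cite[Section 8]{Wul}.
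\end{cor}

\begin{proof}
Wulff's group is the direct limit of $\Mor{\grS\gt A\gt\Kom(\ell^2G)}{B\gt\Kom(\Hi\otimes\ell^2G)}$ over all graded Hilbert spaces $\Hi$. The spaces $\Hi=\hat\Hi\otimes\ell^2\kappa$ are cofinal. By \cite[Lemma 8.6]{Wul}, which allows a factor $\Kom(\hat\Hi)$ to be inserted into the first entry, the corresponding term is $\EE_G(A,B\otimes\Kom(\ell^2\kappa))$. By Theorem~\ref{thm:stable} the system is constant from $\kappa=1$ on. The composition products agree by Theorem~\ref{thm:cat}.
\end{proof}

\section{Restriction to separable subalgebras}\label{sec:sep}

In this section $G$ is second countable. A Milnor sequence does hold for all $A$, provided that it is indexed by finite sets of conditions. The reason is the countability argument that underlies Adams' representability theorem \cite{Ada}.

\begin{lem}\label{lem:countable}
Let $u\colon I\to\mathcal C$ be a functor from a directed set to a category with countably many morphisms, and let $N$ be a contravariant functor from $\mathcal C$ to abelian groups. Then $\dlim{p}N(u(i))=0$ for $p\ge2$.
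\end{lem}

\begin{proof}
The bar complex with terms $\bigoplus_{i_0\le\dots\le i_p}\Z\mathcal C(-,u(i_0))$ is a projective resolution of the flat $\Z\mathcal C$-module $P\coloneqq\varinjlim_i\Z\mathcal C(-,u(i))$. Hence $\dlim{p}N(u(i))=\Ext^p(P,N)$.

It is classical that a flat module over a countable ring, here with several objects, has projective dimension at most one, cf.\ \cite{Jen}. Indeed, it is the union of a continuous chain of pure submodules with countable successive quotients. These quotients are flat and countably presented, so they are sequential colimits of finitely generated projective modules and have projective dimension at most one. Auslander's lemma passes this bound to the union.
\end{proof}

\begin{prop}\label{prop:milnor}
Let $a\in A^T$ generate $A$ and let $S\subset S(a)$ be the set of rational conditions. For $q\ge2$ there is an exact sequence, with limits over $F\in\Fin S$,
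\[0\to\dlim{1}\pi_{q+1}U_F\to\Mor A{\Sigma^qB}\to\varprojlim\pi_qU_F\to0\,,\]
and the filtration of $\pi_q\holim_FM_F(B)$ satisfies $\Fil^2=0$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:holim} to the finite subsets of $S$. A point is an $F$-complex, so the inclusion of the constant maps $U_F\to M_F(B)$ is a homotopy equivalence.

Letters that do not occur in $F$ contribute a contractible factor to $U_F$. After numbering the letters that do occur, the system $F\mapsto\pi_qU_F$ factors through the following countable category. Its objects are the finite sets of rational conditions in letters $1,\dots,n$, for varying $n$. Its morphisms are the injections of letters that carry one set of conditions into the other. By Lemma~\ref{lem:countable} the spectral sequence (C) has only two non-zero columns.
\end{proof}

\begin{thm}\label{thm:four}
Let $A'$ run through the separable subalgebras of $A$. The kernel of $\EE_G(A,B)\to\varprojlim\EE_G(A',B)$ embeds into $\dlim{1}\EE_G(A',\Sigma B)$. If $A$ has density at most $\aleph_1$, then there is an exact sequence \eqref{eq:four}.
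\end{thm}

\begin{proof}
Use all elements of $\grS\gt A\gt\KG$ as generators, let $S$ be their set of rational conditions, and take coefficients in $B\gt\KG$. Let $S_{A'}\subset S$ consist of the conditions whose letters lie in $\grS\gt A'\gt\KG$. Then $S=\bigcup S_{A'}$ and $\pi_qM_{S_{A'}}=\EE_G(A',\Sigma^qB)$.

By induction on $|F|$, choose a monotone map $F\mapsto A'_F$ on $\Fin S$ with $F\subset S_{A'_F}$. It induces a map
\[\holim_{A'}M_{S_{A'}}\to\holim_FM_F\]
that preserves the filtrations and commutes with the equivalences from $M_S$ given by Theorem~\ref{thm:holim}. By Proposition~\ref{prop:milnor}, $\Fil^2\pi_q$ therefore vanishes on the left for all $q\ge2$. The first claim follows from (C) and Bott periodicity.

If $A$ has density at most $\aleph_1$, then the $A'$ form a directed set of cofinality at most $\aleph_1$. By (D), only the columns $p=0,1,2$ of the spectral sequence can be non-zero. Hence $\Fil^1\pi_4=E_2^{1,5}$ and $\pi_4/\Fil^1\pi_4$ is the kernel of $d_2\colon E_2^{0,4}\to E_2^{2,5}$. The cokernel of this differential is $\Fil^2\pi_3=0$. This is \eqref{eq:four}.
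\end{proof}

In the following two examples $G$ is trivial, and we write $\EE$ for $\EE_1$. By Corollary~\ref{cor:sep} we have $\EE(\CC,B)=\K_0(B)$ for every trivially graded $B$.

\begin{example}[The $\dlim{1}$-term]
Let $M$ be a non-free abelian group of cardinality $\aleph_1$ whose countable subgroups $M'$ are free \cite{Fuc}. Put $A\coloneqq\Cs(M)$, $B\coloneqq c_0(\omega_1)$ and $N\coloneqq\K_0(B)$. The algebras $\Cs(M')$ are cofinal among the separable subalgebras of $A$. The universal coefficient theorem and Corollary~\ref{cor:sep} give $\EE(\Cs(M'),\Sigma B)=\Hom(\Lambda^{\mathrm{odd}}M',N)$. This system contains $\Hom(M',N)$ as a direct summand. The bar complex of the $M'$ is a free resolution of $M$, so $\dlim{1}\Hom(M',N)=\Ext(M,N)$. This group is non-zero, because $M$ has a non-split free presentation whose kernel is a direct summand of $N$.
\end{example}

The second example is modelled on Walker's $p$-groups, which Bazzoni and \v S\v tov\'\i\v cek \cite{BS} used to disprove transfinite Adams representability in derived categories. We compute the relevant $\dlim{2}$ directly.

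\begin{prop}\label{prop:lim2}
There are \Cs-algebras $A,B$ of density $\aleph_1$ for which the map $\EE(A,B)\to\varprojlim\EE(A',B)$ is not surjective.
\end{prop}

\begin{proof}
For $\alpha\le\omega_1$ let $T_\alpha$ be the tree of finite strictly decreasing sequences of ordinals less than $\alpha$. Its root is the empty sequence, and $t^-$ denotes the predecessor of $t\ne\emptyset$. Let $e_t$ be the projection onto the basis vector $t$ of $\ell^2T_\alpha$. Define
\[\theta_\alpha\colon c_0(T_\alpha)\to c_0(T_\alpha)\otimes\Kom(\ell^2T_\alpha)\otimes M_2\,,\qquad\delta_t\mapsto\delta_t\otimes e_t\otimes1+\delta_{t^-}\otimes e_t\otimes e_{11}\,,\]
where the second summand is omitted for the root. The algebras $A_\alpha\coloneqq\Cone(\theta_\alpha)$ with $\alpha<\omega_1$ are cofinal among the separable subalgebras of $A\coloneqq A_{\omega_1}$.

For an abelian group $N$ put $2^0N\coloneqq N$ and $2^\alpha N\coloneqq\bigcap_{\beta<\alpha}2(2^\beta N)$. Let $V$ be a countably infinite vector space over $\Z_2$. For each $\beta<\omega_1$ there is a countable $2$-group $N_\beta$ with $2^\beta N_\beta\cong V$, namely a countable sum of generalized Pr\"ufer groups \cite{Fuc}. Put $N\coloneqq\bigoplus_\beta N_\beta$. Let $B$ be a direct sum of separable \Cs-algebras $B_\beta$ with $\K_0(B_\beta)=N_\beta$ and $\K_1(B_\beta)=0$. The exact sequence of the mapping cone identifies $\EE(A_\alpha,\Sigma B)$, compatibly with restriction, with
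\[Y_\alpha\coloneqq\ker\theta_\alpha^*=\{z\in N^{T_\alpha}\mid2z_\emptyset=0\text{ and }2z_t+z_{t^-}=0\text{ for }t\ne\emptyset\}\,.\]
By Theorem~\ref{thm:four} it suffices to show $\dlim{2}Y_\alpha\ne0$.

Removing the root from $T_\alpha$ leaves one copy of $T_\beta$ for each $\beta<\alpha$. By induction on $\alpha$, an element of $N$ is the root value of a solution of the equations $2z_t+z_{t^-}=0$ exactly if it lies in $2^\alpha N$. Writing $[2]$ for the $2$-torsion subgroup, we obtain exact sequences
\[0\to\prod_{\beta<\alpha}Y_\beta\to Y_\alpha\to(2^\alpha N)[2]\to0\,.\]
The left system is elementary, so $\dlim{2}Y_\alpha=\dlim{2}(2^\alpha N)[2]$. We have
\[\bigoplus_{\beta\ge\alpha}2^\beta N_\beta\subset(2^\alpha N)[2]\subset\bigoplus_{\beta\ge\alpha}N_\beta[2]\,.\]
Linear retractions $N_\beta[2]\to2^\beta N_\beta$ show that the system $\bigoplus_{\beta\ge\alpha}V$ is a retract of the system $(2^\alpha N)[2]$. Let $V^{(\alpha)}\subset V^\alpha$ denote the finitely supported functions $\alpha\to V$. The constant system $V^{(\omega_1)}$ and the system $V^\alpha$ are elementary. Therefore
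\[\dlim{2}\bigoplus_{\beta\ge\alpha}V\cong\dlim{1}V^{(\alpha)}\cong\operatorname{coker}\Big(V^{\omega_1}\to\varprojlim V^\alpha/V^{(\alpha)}\Big)\,.\]

The standard construction of an Aronszajn tree provides injections $s_\alpha\colon\alpha\to V$ such that $s_\beta|_\alpha$ and $s_\alpha$ differ at only finitely many points whenever $\alpha<\beta<\omega_1$ \cite[proof of Theorem II.5.9]{Kun}. They define a non-zero element of the cokernel, because every function $\omega_1\to V$ takes some value infinitely often below some $\alpha<\omega_1$.
\end{proof}

\section{Higson's characterization}

\subsection{The universal property}

\begin{defn}
A functor $\sF$ from trivially graded $G$-\Cs-algebras to an additive category $\mathcal A$ is \emph{homological} if
\begin{itemize}
\item it is homotopy invariant,
\item it inverts $\id\otimes\Ad_V$ for all equivariant isometries $V$ of non-zero $G$-Hilbert spaces,
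\item $\mathcal A(Y,\sF(-))$ and $\mathcal A(\sF(-),Y)$ are half-exact for all objects $Y$.
\end{itemize}
An algebra is \emph{negligible} if every homological functor vanishes on it. We say that $\sF$ satisfies \emph{condition} (U) if it vanishes on the closure of every directed union of negligible ideals.
\end{defn}

Let $\EE_G^{\mathrm{tr}}\subset\EE_G$ be the full subcategory of trivially graded algebras. The functor $\se$ into it is homological by Theorems~\ref{thm:exact} and~\ref{thm:stable}, and it satisfies (U) by Theorem~\ref{thm:Econt}(1).

\begin{thm}\label{thm:univ}
A homological functor $\sF$ factors through $\se$ if and only if it satisfies \emph{(U)}. The functor $\hat\sF\colon\EE^{\mathrm{tr}}_G\to\mathcal A$ with $\hat\sF\circ\se=\sF$ is then unique and additive.
\end{thm}

Necessity is clear. For the converse, we need a substitute for the contractibility of $\Ct_0([1,\infty);B)$. A deformation of $X$ does not act continuously on bounded functions, but automatic homotopy invariance circumvents this.

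\begin{lem}\label{lem:negl}
If $B=B'\otimes\Kom(\ell^2)$ is trivially graded, then $\Tb_X^0B$ is the closure of a directed union of negligible ideals.
\end{lem}

\begin{proof}
For a large contractible subcomplex $X'$ and a \Cs-algebra $D$ with trivial action, put $R(D)\coloneqq\{f\in\Tb_X(D\otimes B)\mid f|_{X'}=0\}$. As $X'$ varies, the ideals $R(\CC)$ form a directed family. Its union is dense in $\Tb^0_XB$: subtract from $f$ its composite with the radial retraction onto the $\varepsilon$-ball, which is Lipschitz and equivariant.

Let $\sF$ be homological. The functor $R$ preserves split extensions. Up to an isomorphism, it maps a corner embedding $D\to D\otimes\Kom(\ell^2)$ to conjugation by an isometry of $\ell^2$, which is an invariant multiplier of $R(D)$. By (B), the functors $\mathcal A(Y,\sF(R(-)))$ are split exact and stable, and hence homotopy invariant. A strong deformation retraction of $X$ onto $X'$ induces a homomorphism $R(\CC)\to R(\Ct([0,1]))$ whose evaluations at the end points are $\id$ and $0$. Hence $\sF(R(\CC))=0$.
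\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Assume that $\sF$ satisfies (U).

\emph{Step 1: extension to simpltotic morphisms of trivially graded algebras.}
Let $\varphi\colon A\to\Si_XB$ be a cycle. By stability we may tensor with $\Kom(\ell^2)$ and assume that $B$ is as in Lemma~\ref{lem:negl}. Put
\[P_\varphi\coloneqq\{(a,f)\in A\oplus\Tb_XB\mid\varphi(a)=[f]\}\,.\]
Let $w\colon P_\varphi\to A$ be the projection and $v\colon P_\varphi\to B$ the evaluation at a point of $X$. The cycle $\varphi w$ lifts to $\Tb_XB$, so a contraction of $X$ shows that $\varphi w=v$ in the simpltotic category.

The map $w$ is surjective with kernel $\Tb_X^0B$. Suspensions of negligible algebras are negligible, so $\sF$ vanishes on this kernel and on its suspension. By (B), $\sF(w)$ is invertible. Put $\tilde\sF(\varphi)\coloneqq\sF(v)\sF(w)^{-1}$. This does not depend on the chosen point, since $X$ is path connected. The canonical map $P_\varphi\to P_{r^*\varphi}$ shows that it depends only on the class of $\varphi$.

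For homomorphisms $f$ we have $\tilde\sF(f)=\sF(f)$ and $\tilde\sF(\psi f)=\tilde\sF(\psi)\sF(f)$. Consequently
\[\tilde\sF(\psi\varphi)\sF(w)=\tilde\sF(\psi v)=\tilde\sF(\psi)\sF(v)=\tilde\sF(\psi)\tilde\sF(\varphi)\sF(w)\,,\]
so $\tilde\sF$ is a functor. For $\sF=\se$, the relation $\varphi w=v$ gives $\tilde\se(\varphi)=\se(\varphi)$.

\emph{Step 2: removal of the grading.}
We use the familiar device of crossing with the grading. Since $(\Si_XD)\rtimes\Z_2=\Si_X(D\rtimes\Z_2)$, the assignment $D\mapsto D\rtimes\Z_2$ is a functor to the simpltotic category of trivially graded algebras. Let $|\KG|$ be $\KG$ with its grading forgotten. For trivially graded $B$, sending the generator of $\Z_2$ to the grading operator defines $\tau_B\colon(B\otimes\KG)\rtimes\Z_2\to B\otimes|\KG|$. For $x\in\EE^{\mathrm{tr}}_G(A,B)$ put
\[A^\flat\coloneqq(\grS\gt A\gt\KG)\rtimes\Z_2\,,\qquad x^\flat\coloneqq\tau_B\circ(x\rtimes\Z_2)\in\Mor{A^\flat}{B\otimes|\KG|}\,.\]
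For the identity of $A$ this is a homomorphism $\omega_A$, which is natural in $A$.

We claim that every homological functor inverts $\omega_A$. As the grading of $\KG$ is inner, $A^\flat\cong(\grS\rtimes\Z_2)\otimes A\otimes|\KG|$. Here
\[\grS\rtimes\Z_2\cong\{f\in\Ct_0([0,\infty);M_2)\mid f(0)\text{ is diagonal}\}\,,\]
and $\omega_A$ is induced by the character $f\mapsto f(0)_{11}$. The kernel of this character contains the contractible algebra $\Ct_0([0,\infty))e_{22}$. The inclusion is a corner embedding on the ideals of functions vanishing at $0$ and an isomorphism on the quotients. The claim follows from (B) and the five lemma.

Identify $\sF(A\otimes|\KG|)$ with $\sF(A)$ by stability and define
\[\hat\sF(x)\coloneqq\tilde\sF(x^\flat)\,\sF(\omega_A)^{-1}\,.\]
By naturality of $\omega$ we have $\hat\sF(\se(f))=\sF(f)$ and
\begin{equation}\label{eq:nat}
\hat\sF(y\circ\se(f))=\hat\sF(y)\,\sF(f)\qquad\text{for all homomorphisms }f\,.
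\end{equation}

\emph{Step 3: functoriality and uniqueness.}
Let $u$ be the generator of $\Z_2$ and $p_\pm\coloneqq(1\pm u)/2$. Give $M_2$ the standard even grading. The formula $d\mapsto(p_idp_j)_{i,j=\pm}$ defines a graded homomorphism $\iota_D\colon D\to(D\rtimes\Z_2)\otimes M_2$, which is natural for simpltotic morphisms. We have $(\tau_B\otimes\id)\circ\iota_{B\otimes\KG}=\id_B\otimes\Ad_V$, where $V$ is the even equivariant isometry that splits a vector into its even and odd components. Therefore
\[(x^\flat\otimes\id_{M_2})\circ\iota_{\grS\gt A\gt\KG}=(\id_B\otimes\Ad_V)\circ x\]
in the simpltotic category. By \eqref{eq:flex}, the homomorphism $\iota_{\grS\gt A\gt\KG}$ defines an element $j_A\in\EE_G(A,A^\flat)$. Up to the stability isomorphisms, the equation reads $x=\se(x^\flat)\circ j_A$. Taking $x=\id_A$ gives $j_A=\se(\omega_A)^{-1}$, and so $x=\se(x^\flat)\circ\se(\omega_A)^{-1}$.

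Together with Step 1, this writes every $x$ as a composite of morphisms $\se(f)$ and $\se(w)^{-1}$, where $f$ and $w$ are homomorphisms and $\sF(w)$ is invertible. Uniqueness of $\hat\sF$ follows. Let $c$ be the corresponding composite of the $\sF(f)$ and $\sF(w)^{-1}$. Repeated use of \eqref{eq:nat} gives $\hat\sF(y\circ x)=\hat\sF(y)\,c$ for all $y$, and $y=\id$ shows $c=\hat\sF(x)$. Thus $\hat\sF$ is a functor. It is additive because it preserves finite direct sums.
\end{proof}

Bunke and D\"unzinger \cite{BD26} study a functor $\se_\infty$ from all ungraded \Cs-algebras to a cocomplete stable $\infty$-category $\EE_\infty$. It is homotopy invariant, $\Kom(\ell^2)$-stable and exact, and it preserves filtered colimits. They show that it is the $\mathrm{Ind}_{\aleph_1}$-extension of separable $\EE$-theory, and also the Dwyer--Kan localization at the homomorphisms which it inverts.

\begin{cor}\label{cor:BD}
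The homotopy category of $\EE_\infty$ is equivalent to $\EE_1^{\mathrm{tr}}$, compatibly with $\se_\infty$ and $\se$.
\end{cor}

\begin{proof}
As a functor to the homotopy category, $\se_\infty$ is homological and satisfies (U). So it factors through $\se$.

Conversely, let $\se_\infty(f)$ be invertible. For separable $D$, both theories compute the morphisms from $D$ to $B$ as $\varinjlim\EE(D,B')$ over the separable $B'\subset B$. Hence $\EE(D,\Sigma^q\Cone(f))=0$ for all separable $D$ and all $q$. Theorem~\ref{thm:Econt} gives $\EE(\Cone(f),\Cone(f))=0$, so $\se(f)$ is invertible. Thus $\se$ factors through $\se_\infty$. The two factorizations are mutually inverse by their uniqueness.
\end{proof}

\subsection{The additional axiom is necessary}

\begin{thm}\label{thm:counter}
There is a homological functor $\sF$ from \Cs-algebras to rational vector spaces, and a commutative \Cs-algebra $A$ which is an inductive limit of copies of $\Ct_0((0,1])$, such that $\sF(A)\ne0$. Consequently, for every $G$ there is a homological functor that does not factor through $\EE_G^{\mathrm{tr}}$.
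\end{thm}

The functor is the $\K$-theory of a Banach algebra of formal iterated limits. Its product imitates the Arens product. Ramsey's theorem enters in the same way as in the construction of spreading models \cite{BrS} and in the extreme amenability of $\operatorname{Aut}(\Q,<)$ \cite{Pes}.

Let $\kappa\coloneqq\beth_\omega$, and let $[\kappa]^n$ be the set of strictly increasing $n$-tuples in $\kappa$. For a \Cs-algebra $D$ and $n\ge0$ put $V_n(D)\coloneqq\ell^\infty([\kappa]^n;D)$. An $n$-element subset $E\subset\{1,\dots,m\}$ defines $d_E\colon V_n(D)\to V_m(D)$ by $(d_Ef)(\alpha)\coloneqq f(\alpha|_E)$.

\begin{defn}
Let $\Ra(D)$ be the quotient of the $\ell^1$-sum of the spaces $V_n(D)$ by the closed linear span of all differences $f-d_Ef$. We equip it with the product
\[(f*f')(\alpha_1,\dots,\alpha_{n+m})\coloneqq f(\alpha_1,\dots,\alpha_n)\,f'(\alpha_{n+1},\dots,\alpha_{n+m})\,.\]
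\end{defn}

The differences span a two-sided ideal for $*$, so $\Ra$ is a functor to Banach algebras. As a Banach space, $\Ra(D)$ is functorial for all linear contractions.

\begin{lem}\label{lem:Rexact}
The functor $\Ra$ is exact.
\end{lem}

\begin{proof}
Let $J\subset D$ be an ideal. Each $V_n$ is exact. Hence $\Ra(D)\to\Ra(D/J)$ is surjective, and its kernel is the closure of the image of $\Ra(J)$. It remains to show that $\Ra(J)\to\Ra(D)$ is isometric.

A contractive functional on $\Ra(J)$ is a sequence of contractive functionals $\lambda_n$ on $V_n(J)$ with $\lambda_md_E=\lambda_n$. We have to extend it to such a sequence for $D$. Let $\nu_m$ be any contractive extension of $\lambda_m$ to $V_m(D)$.

Fix $k$, a number $\varepsilon>0$ and a finite set $\Phi\subset\bigcup_{n\le k}V_n(D)$. Partition a large disk into finitely many pieces of diameter at most $\varepsilon$. Colour each subset $E\subset\{1,\dots,m\}$ of size $n\le k$ by the pieces containing the numbers $\nu_m(d_Ef)$, $f\in\Phi\cap V_n(D)$. The number of colours does not depend on $m$. By Ramsey's theorem, for large $m$ there is a $k$-element set $H$ in which the colour of a subset depends only on its size.

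Let $H_n$ consist of the first $n$ elements of $H$. Put $\lambda'_n\coloneqq\nu_md_{H_n}$ for $n\le k$ and $\lambda_n'\coloneqq0$ for $n>k$. Then $\lambda'_n$ extends $\lambda_n$ for $n\le k$, and
\[|\lambda'_l(d_Ef)-\lambda'_n(f)|\le\varepsilon\qquad\text{for }f\in\Phi\cap V_n(D),\ E\subset\{1,\dots,l\},\ |E|=n,\ l\le k\,.\]
A weak-$*$ cluster point of these sequences, as $k$ and $\Phi$ grow and $\varepsilon\to0$, is the required extension.
\end{proof}

\begin{lem}\label{lem:Fhom}
The functor $\sF(D)\coloneqq\K_0\big(\Ra(D\otimes\Kom(\ell^2\kappa))\big)\otimes\Q$ is homological.
\end{lem}

\begin{proof}
It is half-exact and split exact by Lemma~\ref{lem:Rexact}, and $\Hom$ of rational vector spaces is exact in both variables.

By Lemma~\ref{lem:Rexact}, $\Ra(D')$ is an ideal in the unital algebra $\Ra(\mathcal M(D'))$, where $\mathcal M$ denotes the multiplier algebra. Conjugation by an isometry in $\mathcal M(D')=V_0(\mathcal M(D'))$ therefore induces the identity on $\K_0(\Ra(D'))$. So every isometry between Hilbert spaces of dimension $\kappa$ induces an isomorphism on $\K_0(\Ra(D\otimes\Kom(-)))$.

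Now let $\dim\Hi\ge\kappa$. An element of $\Ra(D\otimes\Kom(\Hi))$ involves at most $\kappa$ elements of $D\otimes\Kom(\Hi)$. It thus comes from $\Ra(D\otimes\Kom(\Hi'))$ for a subspace $\Hi'$ of dimension $\kappa$. These algebras embed into $\Ra(D\otimes\Kom(\Hi))$, since compression is a linear left inverse. As $\K_0$ commutes with directed unions, each inclusion $\Hi'\subset\Hi$ induces an isomorphism. This proves stability for all Hilbert spaces. Homotopy invariance follows from (B).
\end{proof}

\begin{lem}\label{lem:nontorsion}
Let $p\in\Kom\coloneqq\Kom(\ell^2\kappa)=V_0(\Kom)$ be a projection of rank one. Then $[p]$ has infinite order in $\K_0(\Ra(\Kom))$.
\end{lem}

\begin{proof}
Suppose that $N[p]=0$ with $N\ge1$. The functions with values of finite rank are dense in each $V_n(\Kom)$. By continuity of $\K_0$, the relation $N[p]=0$ holds in $\K_0(R)$ for a closed subalgebra $R\subset\Ra(\Kom)$ generated by $p$ and finitely many such functions $f_1,\dots,f_k$. Using the maps $d_E$, we may assume that they all lie in the same $V_n(\Kom)$ with $n\ge1$.

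Colour $\alpha\in[\kappa]^n$ by the ranks of $f_1(\alpha),\dots,f_k(\alpha)$. There are countably many colours. By the Erd\H os--Rado theorem $\beth_{n-1}^+\to(\aleph_1)^n_{\aleph_0}$, there is a homogeneous set $H\subset\kappa$ of order type $\omega$. Choose a free ultrafilter $\mathcal U$ on $H$. For $f\in V_m(\Kom)$ define
\[\Lambda(f)\coloneqq\lim_{\alpha_1\to\mathcal U}\cdots\lim_{\alpha_m\to\mathcal U}f(\alpha_1,\dots,\alpha_m)\]
in the weak operator topology. We have $\Lambda d_E=\Lambda$. Multiplication is separately weakly continuous, so $\Lambda(f*f')=\Lambda(f)\Lambda(f')$. Thus $\Lambda$ is a contractive homomorphism from $\Ra(\Kom)$ to the bounded operators.

The operators of rank at most $r$ form a weakly closed set, so each $\Lambda(f_i)$ has finite rank. Hence $\Lambda(R)\subset\Kom$. Since $\Lambda(p)=p$, we obtain $N[p]=0$ in $\K_0(\Kom)=\Z$, a contradiction.
\end{proof}

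\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Consider the compact space
\[L\coloneqq\{x\in[0,1]^\kappa\mid x_\alpha x_\beta=x_\alpha\text{ for all }\alpha<\beta\}\]
and put $A\coloneqq\Ct_0(L\setminus\{0\})$. This algebra is generated by the coordinate functions $g_\alpha$. The projection of $L$ to finitely many coordinates is the arc from $(0,\dots,0)$ to $(1,\dots,1)$ along which the coordinates rise one after another, starting with the last. Hence every non-empty finite set of the $g_\alpha$ generates a copy of $\Ct_0((0,1])$, and $A$ is the inductive limit of these subalgebras.

The family $g=(g_\alpha)\in V_1(A)$ satisfies $g*g=d_{\{1\}}g$. Therefore $g\otimes p$ is an idempotent in $\Ra(A\otimes\Kom)$. Evaluation at $(1,1,\dots)\in L$ maps it to the constant function $p$, which equals $p\in V_0(\Kom)$ in $\Ra(\Kom)$. By Lemma~\ref{lem:nontorsion}, $\sF(A)\ne0$ for the functor of Lemma~\ref{lem:Fhom}.

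For arbitrary $G$, compose $\sF$ with the functor that forgets the action, and let $G$ act trivially on $A$. The composite is homological and does not vanish on $A$, whereas $A\cong0$ in $\EE_G$ by Theorem~\ref{thm:Econt}(1).
\end{proof}

\end{document}
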